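# Variable Space in Resolution Is EXPSPACE-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

The variable space of a resolution refutation is the largest number of distinct variables that it keeps in memory at once. Deciding whether a CNF formula can be refuted in variable space $s$ has been known since 2008 to lie in EXPSPACE and, for formulas of unbounded width, to be PSPACE-hard. Whether the problem belongs to PSPACE has remained open.

We prove that it is EXPSPACE-complete, already for 3-CNF formulas. It stays EXPSPACE-hard if we only ask for an approximation within a factor $c\log N$, where $N$ is the number of variables. In particular, no polynomial-space algorithm achieves such an approximation. The proof goes through a pebble game in which one player announces all moves in advance. We construct instances where two pebbles suffice if a given automaton rejects some word, while otherwise not even $k$ pebbles do. The same instances determine the complexity of this game, and show that it is PSPACE-hard to tell clause space 8 from clause space above any fixed constant.

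## 1 Introduction

Space in proof complexity measures how much must be remembered while a proof is checked step by step. Its study began in [ET01, ABRW02], and there are several ways of charging for the contents of memory. We consider two of them.

**Definition 1.1 (Space in resolution).** A *resolution refutation* of a CNF formula $F$ is a sequence of clause sets $\mathbb C_0,\dots,\mathbb C_\tau$ such that $\mathbb C_0=\emptyset$ and $\mathbb C_\tau$ contains the empty clause. Each step downloads a clause of $F$, adds a resolvent of two clauses in memory, or erases a clause.

The *clause space* of the refutation is $\max_t|\mathbb C_t|$. Its *variable space* is the largest number of distinct variables occurring in any $\mathbb C_t$. The minima over all refutations are denoted $\mathit{Sp}(F)$ and $\mathit{VarSp}(F)$. Both are $\infty$ if $F$ is satisfiable.

Variable space is the measure through which black-white pebbling lower bounds enter proof complexity [Ben09, BN11]. It is also very robust: its value does not change if we allow arbitrary Boolean functions as proof lines and arbitrary sound inferences from them.

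For each such measure, one wants to know how hard it is to compute. Berkholz [Ber12] proved that resolution width is EXPTIME-complete, and Hertel and Urquhart [HU07] that tree-like clause space is PSPACE-complete. For variable space, Hertel's thesis [Her08, Chapter 6] gives PSPACE-hardness for formulas of unbounded width and membership in EXPSPACE. The survey [Nor13] records this gap and points out that the problem is not known to be in PSPACE.

The obstacle to a better algorithm is that a memory on $s$ variables can express any of $2^{2^s}$ functions. Razborov [Raz18] showed that refutations in small variable space sometimes do need doubly exponential length. This does not make the decision problem hard, however, since the existence of a long refutation might be easy to recognize.

We study the problem through a game. A *constraint system* $\Psi$ consists of finitely many *registers*, which take values in a finite domain, together with constraints on them. The set of registers that a constraint mentions is its *scope*. A CNF formula is a constraint system with Boolean registers.

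**Definition 1.2 (Schedules and responses).** A *schedule* for $\Psi$ is a finite sequence $V_1,\dots,V_T$ of sets of registers. Its *load* is $\max_t|V_t|$. A *response* is a sequence of assignments $\alpha_t$ to $V_t$ such that

1. $\alpha_t$ satisfies every constraint whose scope lies in $V_t$, and
2. $\alpha_t$ and $\alpha_{t+1}$ agree on $V_t\cap V_{t+1}$.

A schedule is *winning* if it has no response. We write $\mathit{Load}(\Psi)$ for the least load of a winning schedule, or $\infty$ if there is none.

Think of $V_t$ as the set of registers carrying pebbles at time $t$. The response may depend on the whole schedule. Up to notation, this is the all-in-one pebble game of Montacute and Shah [MS24]. They show that it is equivalent to Dalmau's pebble-relation game for linear Datalog [Dal05].

### 1.1 Our Results

Our main result is that the exponential-space upper bound is the right one, even for bounded width and even for approximation.

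**Theorem 1.3.** *Given a 3-CNF formula $F$ and a number $s$, it is EXPSPACE-complete to decide whether $\mathit{VarSp}(F)\le s$. Moreover, there is a constant $c>0$ such that, for unsatisfiable 3-CNF formulas on $N$ variables, it is EXPSPACE-hard to distinguish $\mathit{VarSp}(F)\le s$ from $\mathit{VarSp}(F)>c\,s\log N$.*

By the space hierarchy theorem, neither problem is in PSPACE. This consequence needs no unproven assumption.

We also determine the complexity of the game. Its adaptive counterpart, the existential $k$-pebble game, is P-complete for fixed $k\ge2$ and EXPTIME-complete when $k$ is part of the input [KP03].

**Theorem 1.4.** *For every fixed $k\ge2$, deciding whether $\mathit{Load}(\Psi)\le k$ is PSPACE-complete for explicitly given systems of arity at most 2. It is hard even to distinguish $\mathit{Load}(\Psi)\le2$ from $\mathit{Load}(\Psi)>k$. When $k$ is part of the input, the problem is EXPSPACE-complete, even for Boolean systems of arity at most 3.*

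Finally, the construction applies to clause space with a *fixed* bound. Refutations of any fixed width can be found in polynomial time, but the situation for clause space is very different.

**Theorem 1.5.** *For every fixed $K\ge8$, it is PSPACE-hard to distinguish 4-CNF formulas with $\mathit{Sp}(F)\le8$ from those with $\mathit{Sp}(F)>K$. Hence deciding whether $\mathit{Sp}(F)\le K$ is PSPACE-complete.*

### 1.2 Organization of This Paper

Section 2 explains the constructions, states three lemmas about them, and deduces the theorems. Section 3 contains background on schedules, automata and codes. The three lemmas are proved in Sections 4, 5 and 6, respectively. Section 7 lists some questions that remain.

## 2 Outline of Constructions and Proofs

All our automata are nondeterministic and read words over $\{0,1\}$. An automaton $\mathcal A$ has a state set $Q$, an initial state $q_0$, a transition function $\delta$ and a set $Q_{\mathrm{acc}}$ of accepting states. We call it *universal* if it accepts every nonempty word. It is given *succinctly* if $Q=\{0,1\}^n$ and membership in $\delta(q,\sigma)$ and in $Q_{\mathrm{acc}}$ is specified by Boolean circuits.

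### 2.1 A Gap Between Two Pebbles and Many

A schedule that moves two pebbles along a walk behaves like a word, and a response to it behaves like a run of an automaton. Let us name the winning schedules of this kind.

A *refuting walk* is a sequence of registers $u_1,\dots,u_T$ with $T\ge2$, together with a binary constraint joining each consecutive pair. We require that no sequence of values $a_1,\dots,a_T$ satisfies both these binary constraints and the unary constraints on $u_1$ and $u_T$. Repeated visits to a register may receive different values here. Given a refuting walk, the sets $\{u_t,u_{t+1}\}$ form a winning schedule of load 2.

The difficulty is that a third pebble can stay on a register while the other two go around a cycle. This forces the run to return to an earlier state, which even a universal automaton may be unable to do.

We prevent this by recursion. Each position of the walk is replaced by a smaller instance that cannot be crossed without using *all* the pebbles. Every crossing then wipes out whatever was remembered elsewhere.

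**Lemma 2.1.** *For every automaton $\mathcal A$ and every $k\ge2$, there is an unsatisfiable system $\Psi(\mathcal A,k)$ with the following properties.*

1. *It has $O(8^k)$ registers and constraints. Each constraint has arity at most 2 and is satisfiable on its own. The domain is $(Q\cup\{*\})^k\cup\{\bot\}$.*
2. *If $\mathcal A$ is not universal, then $\Psi(\mathcal A,k)$ has a refuting walk.*
3. *If $\mathcal A$ is universal, then $\mathit{Load}(\Psi(\mathcal A,k))>k$.*

*For fixed $k$ and explicit $\mathcal A$, the system can be written out in polynomial time. For succinct $\mathcal A$, circuits for each constraint can be produced in time polynomial in $k$ and the size of $\mathcal A$.*

Gadgets that absorb every pebble appear as "switches" in [Gro99, KP03, Ber12]. Cutting a play at the moments when a subgraph holds almost all pebbles is a technique from pebbling trade-offs; see [CS82] for black pebbling and [Nor10] for black-white pebbling. As in the latter setting, our schedules can also work against the direction of the edges.

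### 2.2 From Registers to Boolean Variables

For a succinct automaton the domain is exponentially large, so constraints must be expressed by circuits. A naive encoding fails, because a single gate variable can cheaply remember a bit of an old value.

We therefore encode each register so that a small part of it reveals nothing. We also provide many copies of each circuit. A parity formula forces one copy to be active, and the response can keep that copy out of sight unless many variables are spent on the search for it.

**Lemma 2.2.** *Let $\Psi$ be a system with domain $\{0,1\}^m$. Suppose that every constraint has arity at most 2, is satisfiable on its own, and is given by a circuit. Then one can compute in polynomial time a 3-CNF formula $F$ and a number $B$ such that*
$$\tfrac18\,B\cdot\mathit{Load}(\Psi)\;\le\;\mathit{VarSp}(F)\;\le\;B\cdot(\mathit{Load}(\Psi)+9).$$

For clause space we use a unary encoding instead.

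**Lemma 2.3.** *Given an explicit system $\Psi$ of arity at most 2, one can compute in polynomial time a 4-CNF formula $F'$ such that $\mathit{Load}(\Psi)\le2\,\mathit{Sp}(F')+2$. If $\Psi$ has a refuting walk, then $\mathit{Sp}(F')\le8$.*

### 2.3 Deducing the Theorems

We use three standard facts from Section 3. For CNF formulas, $\mathit{VarSp}$ equals $\mathit{Load}$ (Lemma 3.1). The game can be decided within the claimed space bounds (Lemma 3.2). Non-universality is PSPACE-hard for explicit automata and EXPSPACE-hard for succinct ones (Theorem 3.3).

*Proof of Theorem 1.3.* Membership follows from Lemmas 3.1 and 3.2.

For hardness, take a succinct automaton $\mathcal A$ of description length $z$, and let $k=88+\lceil\log_2z\rceil$. Represent the values of $\Psi(\mathcal A,k)$ by strings of $1+k(n+1)$ bits. One bit flags $\bot$, and each coordinate has a flag for $*$ and $n$ bits for a state. Every string represents a value and every value is represented, so the load is unchanged.

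Apply Lemma 2.2 and put $s=11B$. The reduction takes polynomial time, and $F$ is unsatisfiable because the load is finite. If $\mathcal A$ is not universal, then $\mathit{VarSp}(F)\le s$. If it is universal, then
$$\mathit{VarSp}(F)\ge \frac{B(k+1)}8=s\cdot\frac{k+1}{88}>s .$$
The number $N$ of variables is polynomial in $z$, so $\log N=O(k)$. This gives the stated gap. ∎

*Proof of Theorem 1.4.* The upper bounds are Lemma 3.2. For fixed $k$, apply Lemma 2.1 to an explicit automaton. For unrestricted $k$, use Theorem 1.3 and Lemma 3.1. ∎

*Proof of Theorem 1.5.* Apply Lemma 2.3 to $\Psi(\mathcal A,2K+2)$ for an explicit automaton $\mathcal A$. If $\mathcal A$ is not universal, then $\mathit{Sp}(F')\le8$. Otherwise $2\,\mathit{Sp}(F')+2\ge2K+3$, so $\mathit{Sp}(F')>K$. For membership in PSPACE, guess the refutation one step at a time and apply Savitch's theorem [Sav70]. ∎

## 3 Preliminaries

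### 3.1 Schedules and Variable Space

Given a schedule, let $S_t$ be the set of assignments to $V_t$ that end some response to $V_1,\dots,V_t$. An assignment to $V_{t+1}$ lies in $S_{t+1}$ exactly when it satisfies the constraints inside $V_{t+1}$ and agrees on $V_t\cap V_{t+1}$ with a member of $S_t$. The schedule is winning exactly when $S_T=\emptyset$.

A game characterization of variable space was given by Galesi, Talebanfard and Torán [GTT20]. We include a proof of the version that we need.

**Lemma 3.1.** *For every CNF formula $F$, $\mathit{VarSp}(F)=\mathit{Load}(F)$.*

*Proof.* Given a refutation, let $V_t$ be the set of variables of $\mathbb C_t$. In any response, $\alpha_t$ satisfies $\mathbb C_t$, by induction on $t$. Indeed, retained clauses keep their values, a downloaded clause lies inside $V_t$, and resolution is sound. Since $\mathbb C_\tau$ contains the empty clause, there is no response.

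Conversely, given a winning schedule, we maintain a clause set over $V_t$ whose set of models is $S_t$. To eliminate a variable, add all non-tautological resolvents on it and erase the clauses containing it. This replaces the set of models by its projection. To pass from $t$ to $t+1$, eliminate the variables in $V_t\setminus V_{t+1}$ and download all clauses of $F$ inside $V_{t+1}$. At the end, eliminating the remaining variables produces the empty clause. ∎

**Lemma 3.2.** *Whether $\mathit{Load}(\Psi)\le k$ can be decided in exponential space, and in polynomial space if $k$ is fixed.*

*Proof.* We may assume that $k$ is at most the number of registers. Guess the schedule, storing only $V_t$ and $S_t$. If the domain is $D$, then $|S_t|\le|D|^k$. Now apply Savitch's theorem. ∎

### 3.2 Automata

We use the construction of Meyer and Stockmeyer in the following form.

**Theorem 3.3 ([MS72]).** *Deciding whether an automaton rejects some nonempty word is PSPACE-hard for explicit automata and EXPSPACE-hard for succinct automata.*

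Let us recall the reduction. Write the computation of a deterministic machine as a sequence of configurations of equal length $S$, with symbols coded in binary. A word fails to be the accepting computation exactly when it is malformed, begins or ends wrongly, or contains a symbol inconsistent with the three corresponding symbols of the previous configuration. An automaton can guess such a fault and check it with a counter that runs up to $O(S)$. For polynomial $S$ this automaton has polynomial size. For exponential $S$ its states have polynomially many bits, and its transitions have polynomial-size circuits.

### 3.3 An Encoding That Hides Its Value

The next lemma combines the connection between codes and resilient functions [CGH+85] with a code from [AGHP92].

**Lemma 3.4.** *Let $r\ge m\ge1$, let $\ell$ be least with $2^\ell\ge2m$, and put $B=r4^\ell$. There is an explicit linear map $H:\{0,1\}^B\to\{0,1\}^m$, computed by at most $2B$ gates of fan-in at most 2, with the following property. After any fewer than $B/4$ input bits have been fixed, $H$ still attains every value.*

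*Proof.* Identify $\mathbb F_{2^\ell}$ linearly with $\mathbb F_2^\ell$. Form a matrix with rows $i=0,\dots,m-1$, columns $(\xi,\eta)\in\mathbb F_{2^\ell}\times\mathbb F_2^\ell$, and entries $\langle\xi^i,\eta\rangle$. Repeat each column $r$ times to obtain $H$.

A nonempty sum of rows has entries $\langle P(\xi),\eta\rangle$ for a nonzero polynomial $P$ of degree less than $m$. This polynomial is nonzero at more than half of the points $\xi$. For each such $\xi$, half of the choices of $\eta$ give the entry 1. So the sum has weight more than $B/4$. Hence $H$ retains rank $m$ after fewer than $B/4$ columns are deleted, which is the required property.

To compute $H$, first add up the $r$ inputs belonging to each distinct column. This takes at most $B$ gates. The outputs then take at most $m4^\ell\le B$ further gates. ∎

## 4 Nested Automata and the Gap Construction

In this section we prove Lemma 2.1.

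### 4.1 The Construction

The *control graph* $\Gamma$ has the eight nodes
$$X=\{\mathsf{in},\mathsf{out}\}\cup(\mathbb Z_3\times\{0,1\}).$$
For all $i\in\mathbb Z_3$ and all letters $\sigma,\sigma'$, it has the edges
$$\mathsf{in}\to(0,\sigma),\qquad(i,\sigma)\to(i+1,\sigma'),\qquad(i,\sigma)\to\mathsf{out}.$$
No edge enters $\mathsf{in}$ or leaves $\mathsf{out}$, and there are no cycles of length 1 or 2. The inner nodes of a walk from $\mathsf{in}$ to $\mathsf{out}$ spell a nonempty word. Every nonempty word is spelled by such a walk.

We add a non-accepting state $*$ and put $\delta(*,\sigma)=\emptyset$. For an edge $c\to d$ and $q\in Q\cup\{*\}$, define
$$
\mathrm{next}_{cd}(q)=
\begin{cases}
\{*\}\cup\delta(q_0,\sigma)&\text{if }c=\mathsf{in}\text{ and }d=(0,\sigma),\\
\{*\}\cup\delta(q,\sigma)&\text{if }c\ne\mathsf{in}\text{ and }d=(i,\sigma),\\
\{*\}&\text{if }d=\mathsf{out}.
\end{cases}
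$$
Thus a run may always give up by moving to $*$.

**Definition 4.1 (The systems $\Psi_k$).** For $k\ge0$, the registers of $\Psi_k$ are the strings in $X^k$. A value is either a tuple in $(Q\cup\{*\})^k$, called *live*, or the *dead* value $\bot$. Unary constraints require the *entry* $\mathsf{in}^k$ to be live and the *exit* $\mathsf{out}^k$ to be dead.

For every $j\in\{1,\dots,k\}$, every $x\in X^{j-1}$ and every edge $c\to d$ of $\Gamma$, there is a *level-$j$ constraint* from the register $x\,c\,\mathsf{out}^{k-j}$ to the register $x\,d\,\mathsf{in}^{k-j}$. It allows a pair of values $(a,b)$ exactly when one of the following holds.

- **(C1)** $a=\bot$.
- **(C2)** Both values are live, $a_i=b_i$ for all $i<j$, and $b_j\in\mathrm{next}_{cd}(a_j)$.
- **(C3)** $a$ is live, $d=\mathsf{out}$, $a_j\in Q_{\mathrm{acc}}$, and $b=\bot$.

In words, liveness spreads along the constraints and can be stopped only by an accepting state.

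The registers of $\Psi_{k+1}$ that begin with a node $c$ form *copy $c$* of the registers of $\Psi_k$. The level-1 constraints lead from the exit of one copy to the entry of another. All other binary constraints lie inside copies.

Write $q\cdot a$ for the tuple $a$ with $q$ prepended, and let $q\cdot\bot=\bot$. Two observations follow directly from the definition.

- **(O1)** If a binary constraint of $\Psi_k$ allows $(a,b)$, then the corresponding constraint in any copy allows $(q\cdot a,\,q\cdot b)$.
- **(O2)** All binary constraints inside a copy are satisfied if all its registers have the value $\bot$, or if they all have the same value $(q,*,\dots,*)$.

### 4.2 A Rejected Word Gives a Refuting Walk

**Lemma 4.2.** *If $\mathcal A$ rejects a nonempty word $w$, then $\Psi_k$ has a refuting walk for every $k\ge1$.*

*Proof.* Let $\mathsf{in}=c_0,c_1,\dots,c_h,c_{h+1}=\mathsf{out}$ be the walk in $\Gamma$ spelling $w$. Let $P_0$ consist of the empty string. Let $P_{r+1}$ be the concatenation of $c_0P_r,\dots,c_{h+1}P_r$, where $cP_r$ is obtained by prefixing $c$ to every string of $P_r$. Then $P_r$ leads from $\mathsf{in}^r$ to $\mathsf{out}^r$.

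We prove the following claim by induction on $r\le k$. Let $x\in X^{k-r}$, and consider values along $xP_r$ that satisfy the binary constraints traversed. If the first value is live, then all the values are live and agree in their first $k-r$ coordinates.

The case $r=0$ is trivial. For $r\ge1$, put $j=k-r+1$. The walk consists of the pieces $xc_iP_{r-1}$, joined by level-$j$ constraints. By induction, a piece that is entered with a live value stays live and has constant first $j$ coordinates. Case (C3) can apply only at the last join, so all earlier joins satisfy (C2).

For $1\le i\le h$, let $q_i$ be the $j$th coordinate on piece $i$. Then $q_i\in\delta(q_{i-1},w_i)\cup\{*\}$, where $q_0$ is the initial state. If $q_h$ were accepting, no $q_i$ could be $*$, and we would have an accepting run on $w$. So $q_h$ is not accepting, and the last join also satisfies (C2). This proves the claim.

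For $r=k$, the claim says that a live entry forces a live exit. Hence $P_k$ is a refuting walk. ∎

### 4.3 A Universal Automaton Gives a Response

A schedule may visit the copies in any order. We first show how to choose states for an arbitrary order of visits.

**Lemma 4.3.** *Suppose that $\mathcal A$ is universal. For every sequence $c_1,\dots,c_h$ of nodes of $\Gamma$, there are labels $\lambda_i\in Q\cup\{*,\bot\}$ with the following properties.*

1. *If $c_i=\mathsf{in}$, then $\lambda_i\ne\bot$. If $c_i=\mathsf{out}$, then $\lambda_i=\bot$.*
2. *Suppose that $|i-i'|=1$, that $c_i\to c_{i'}$ is an edge, and that $\lambda_i\ne\bot$. Then either $\lambda_{i'}\in\mathrm{next}_{c_ic_{i'}}(\lambda_i)$, or $c_{i'}=\mathsf{out}$ and $\lambda_i\in Q_{\mathrm{acc}}$.*

*Proof.* Draw an arrow from $i$ to $i'$ whenever $|i-i'|=1$ and $c_i\to c_{i'}$ is an edge. Since $\Gamma$ has no 2-cycles, the arrows orient some of the edges of a path.

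Call an index *reached* if a directed path, possibly of length zero, leads to it from an $\mathsf{in}$-index. Call a directed path *complete* if it leads from an $\mathsf{in}$-index to an $\mathsf{out}$-index. An inner vertex of a complete path has no arrows other than the two on that path. Distinct complete paths therefore have disjoint interiors.

Label the interior of each complete path with an accepting run on the word that it spells. Give the label $\bot$ to all $\mathsf{out}$-indices and all unreached indices. Give the label $*$ to all remaining indices. Property 1 is immediate.

For property 2, note that $i$ is reached, and hence so is $i'$. If the arrow lies on a complete path, the property holds by the choice of run. Otherwise $i'$ is not an inner vertex of a complete path. Nor is it an $\mathsf{out}$-index, since the arrow would then end a complete path. So $\lambda_{i'}=*$, which is always allowed. ∎

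**Lemma 4.4.** *If $\mathcal A$ is universal, then every schedule of load at most $k$ for $\Psi_k$ has a response.*

*Proof.* We use induction on $k$. For $k=0$, all sets of the schedule are empty and there is nothing to assign.

Let $V_1,\dots,V_T$ be a schedule of load at most $k+1$ for $\Psi_{k+1}$. Call a time $t$ *$c$-tight* if $V_t$ contains $k+1$ registers of copy $c$. At such a time, no register of any other copy is present.

List all tight times in order, and split the list into maximal groups that are tight for the same copy. Suppose that there are $h$ groups, where possibly $h=0$. Let group $i$ belong to copy $c_i$, and let its first and last times be $f_i$ and $l_i$. Put $l_0=0$ and $f_{h+1}=T+1$. Define the *period* of group $i$ to be
$$I_i=\{t: l_{i-1}<t<f_{i+1}\}.$$
Two periods can intersect only if their indices differ by at most 1. Since consecutive groups belong to different copies, the periods of any one copy are disjoint. Choose labels $\lambda_i$ for $c_1,\dots,c_h$ by Lemma 4.3.

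We define the response separately for each copy $c$, using two modes.

- **Static mode.** During a period $I_i$ with $c_i=c$, every register of the copy has the value $(\lambda_i,*,\dots,*)$, or $\bot$ if $\lambda_i=\bot$.
- **Blocking mode.** Let $J$ be a maximal interval of times outside all periods of $c$. It contains no $c$-tight time, so the schedule restricted to $J$ and to copy $c$ has load at most $k$. Take a response for $\Psi_k$ from the induction hypothesis, and prepend $*$ to all its values.

In blocking mode, the entry of the copy is live with first coordinate $*$ whenever it is present, and the exit is dead whenever it is present.

*Agreement.* Within one period or one interval $J$, consecutive assignments agree. The times immediately before and after a period $I_i$, if they belong to the schedule, are tight for copies other than $c_i$. No register of copy $c_i$ is present at those times. Thus no register has to keep its value across a change of mode.

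*Constraints.* The binary constraints inside copies hold by (O1) and (O2). The entry of $\Psi_{k+1}$ is the entry of copy $\mathsf{in}$, and its exit is the exit of copy $\mathsf{out}$. The two unary constraints therefore hold in blocking mode by the remark above, and in static mode by Lemma 4.3(1).

It remains to check a level-1 constraint from copy $c$ to copy $d$, at a time when both its registers are present. If copy $c$ is blocking or has label $\bot$, then (C1) holds. Otherwise $c=c_i$ is static with $\lambda_i\ne\bot$. If copy $d$ is blocking, its entry has first coordinate $*$, so (C2) holds. If copy $d$ is static, the current time also lies in a period $I_{i'}$ with $c_{i'}=d$ and $|i-i'|=1$. Lemma 4.3 then gives (C2) or (C3). ∎

*Proof of Lemma 2.1.* To make the system unsatisfiable in all cases, we add $k+1$ new registers to $\Psi_k$. For each pair of them, we require that their values be distinct members of a fixed set of $k$ values. For this set, take the tuples with $q_0$ in one coordinate and $*$ in all others. Call the resulting system $\Psi(\mathcal A,k)$.

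The new part has no solution. However, any schedule of load at most $k$ has a response on it: give each arriving register an unused value. Parts 2 and 3 thus follow from Lemmas 4.2 and 4.4. Part 1 and the claims about constructibility follow from Definition 4.1. ∎

## 5 Encoding Constraint Systems as 3-CNF Formulas

We now prove Lemma 2.2.

### 5.1 The Formula

Let $g\ge1$ bound the number of gates, of fan-in at most 2, in each constraint circuit. Take $H$ and $B$ from Lemma 3.4 with $r=m+g$. Note that $B\ge8$ and $B\ge g$.

Each register gets a *block* of $B$ Boolean variables. The value of the register is obtained by applying $H$ to the block. For each constraint $e$, let $C_e$ be the circuit that decodes the blocks in its scope and tests the constraint. This circuit has at most $2B$ inputs and $5B$ gates.

The *gadget* for $e$ is built on a $B\times B$ grid of cells, using fresh variables. There is one variable for every grid edge. For every cell $p$, the gadget also has the following variables and clauses.

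1. **Parity.** A variable $y_p$ is defined to be the sum modulo 2 of the edges incident to $p$, plus 1 if $p=(1,1)$. This takes at most two auxiliary variables and clauses of width at most 3.
2. **Circuit.** There is a private copy of $C_e$, with its own input and gate variables. Clauses of width at most 3 define the gates, and a unit clause asserts the output.
3. **Links.** For each variable $z$ of a block in the scope of $e$, let $z^p$ be the corresponding private input. We include the clauses $\overline{y_p}\vee\overline z\vee z^p$ and $\overline{y_p}\vee z\vee\overline{z^p}$.

The cell $p$ *owns* the fresh variables in these three items. Each edge variable is owned by one of its two endpoints, chosen arbitrarily. Block variables do not count as gadget variables.

The formula $F$ is the conjunction of all gadgets. It is a 3-CNF formula and can be constructed in polynomial time.

The parity clauses imply that $\sum_py_p$ is odd. So in any assignment satisfying a gadget, some $y_p$ is true. The links of that cell then ensure that the decoded blocks satisfy $e$.

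### 5.2 The Upper Bound

Let $V_1,\dots,V_T$ be a winning schedule for $\Psi$ of load $w$. Replace $V_t$ by a phase throughout which exactly the blocks of $V_t$ are present. The phase starts with these blocks alone, and then sweeps the gadget of each constraint whose scope lies in $V_t$.

A sweep visits the cells in row-major order. At cell $p$, it holds the variables introduced in items 1 and 2 for $p$. It also holds all edges with one endpoint no later than $p$ and the other no earlier than $p$. There are at most $7B+3$ variables of the first kind and $B+3$ of the second. The load is therefore at most $wB+8B+6\le(w+9)B$.

During a sweep, each gadget variable is present for a single interval of time, and each clause of the gadget is fully present at some time. A response therefore yields an assignment satisfying the whole gadget. Decoding the blocks in each phase would thus turn a response for $F$ into a response for $\Psi$. Hence the new schedule is winning, and Lemma 3.1 gives the upper bound.

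### 5.3 The Lower Bound

Let $W_0,\dots,W_T$ be a schedule for $F$ of load $L$, where $8L/B<\mathit{Load}(\Psi)$. We show that it has a response. We may add empty sets at both ends, so assume that $W_0=W_T=\emptyset$.

Call a block or gadget *heavy* at time $t$ if at least $B/4$ of its variables lie in $W_t$, and *light* otherwise. Let $V_t$ contain every register whose block is heavy or which lies in the scope of a heavy gadget. At most $4L/B$ blocks and gadgets are heavy at once, so $|V_t|\le8L/B$. The schedule $(V_t)$ for $\Psi$ therefore has a response $(\alpha_t)$.

We construct assignments $\gamma_t$ to *all* variables of $F$. The assignment $\gamma_t$ will agree with $\gamma_{t-1}$ on $W_{t-1}$, and will satisfy every clause inside $W_t$. Restricting each $\gamma_t$ to $W_t$ then gives the required response.

*Blocks.* Assign the blocks arbitrarily at time 0. A block is changed only when its register $u$ lies in $V_t\setminus V_{t-1}$. The block was then light at time $t-1$. By Lemma 3.4, we can keep the values of its variables in $W_{t-1}$ and choose the others so that it decodes to $\alpha_t(u)$. Consequently, the block of $u$ decodes to $\alpha_t(u)$ at all times when $u\in V_t$.

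*Gadgets.* In each gadget, we keep all parity and circuit clauses satisfied, with $y_p=1$ for exactly one cell $p$, the *active* cell. We also maintain two invariants.

- **(I1)** If the gadget is light at time $t$, no cell in the row of the active cell owns a variable in $W_t$.
- **(I2)** If the gadget is heavy at time $t$, the private inputs of the active cell equal the corresponding block variables under $\gamma_t$.

These invariants suffice. The links of inactive cells are satisfied. The links of the active cell are satisfied in case (I2), and do not lie inside $W_t$ in case (I1).

At time 0, set all edges to 0, so that $(1,1)$ is active. Give every private circuit some accepted input. One exists because the constraint is satisfiable and $H$ is surjective.

Now consider a time $t\ge1$. If the gadget was heavy at time $t-1$, we change nothing in it. Suppose instead that it was light. Let $t'\ge t$ be the next time at which it is light; this exists since $W_T=\emptyset$. Fewer than $B/2$ gadget variables lie in $W_{t-1}\cup W_{t'}$. Choose a row $\rho$ and a column $\kappa$ whose cells own none of these variables.

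Take the path that runs from the active cell along its row to column $\kappa$, and then along that column to row $\rho$. Flip the edges of this path and recompute the parity variables of its cells. This makes $(\rho,\kappa)$ the active cell. Every changed variable is owned by a cell in the old active row or in column $\kappa$. By (I1) and the choice of $\kappa$, none of them lies in $W_{t-1}$.

If the gadget is heavy at time $t$, we also set the private inputs of $(\rho,\kappa)$ to the values of the blocks under $\gamma_t$, and evaluate its gates. These variables are again outside $W_{t-1}$. The output is true, because the scope of the constraint lies in $V_t$ and $\alpha_t$ satisfies the constraint.

During the times $t,\dots,t'-1$, the gadget is heavy, so neither it nor the blocks in its scope change any further. Thus (I2) holds at all these times. At time $t'$, (I1) holds by the choice of $\rho$.

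This completes the response. Every winning schedule for $F$ therefore has load at least $B\cdot\mathit{Load}(\Psi)/8$, and Lemma 2.2 follows from Lemma 3.1. ∎

## 6 Constant Clause Space

It remains to prove Lemma 2.3. Let the domain of $\Psi$ be $D=\{1,\dots,d\}$.

### 6.1 The Formula

Each register $u$ gets a selector variable $y_u$ and two *sides* $i\in\{0,1\}$. Side $i$ has variables $x^i_{u,1},\dots,x^i_{u,d}$ and $p^i_{u,0},\dots,p^i_{u,d}$. Write $[y_u\ne i]$ for the literal that is false when $y_u=i$.

For every register $u$ and side $i$, the formula $F'$ contains the *domain clauses*
$$[y_u\ne i]\vee p^i_{u,0},\qquad[y_u\ne i]\vee\overline{p^i_{u,a-1}}\vee x^i_{u,a}\vee p^i_{u,a}\quad(a\in D),\qquad[y_u\ne i]\vee\overline{p^i_{u,d}}.$$
For every pair $(a,b)$ forbidden by a constraint on $(u,v)$, and all sides $i,j$, it contains the *conflict clause*
$$[y_u\ne i]\vee[y_v\ne j]\vee\overline{x^i_{u,a}}\vee\overline{x^j_{v,b}}.$$
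For every value $a$ forbidden by a unary constraint on $u$, it contains the clauses $[y_u\ne i]\vee\overline{x^i_{u,a}}$.

An assignment *represents* the value $a$ at $u$ if, on the side $i=y_u$, the true variables are exactly $x^i_{u,a}$ and $p^i_{u,0},\dots,p^i_{u,a-1}$. The other side is unrestricted. Every representation satisfies the domain clauses. It also satisfies the clauses of every constraint that the represented values satisfy.

Any one literal belonging to $u$ can be satisfied while representing any desired value. If the literal is on $y_u$, choose the side accordingly. If it lies on one side, select the other side.

### 6.2 The Lower Bound

We adapt the matching argument behind the substitution space theorem of Ben-Sasson and Nordström [BN11]. For a clause set $\mathbb C$, let $P(\mathbb C)$ be the set of assignments to all registers that have a representation satisfying $\mathbb C$.

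**Lemma 6.1.** *There is a set $U(\mathbb C)$ of at most $|\mathbb C|$ registers such that membership in $P(\mathbb C)$ depends only on the values on $U(\mathbb C)$.*

*Proof.* Write $R(\mathbb D)$ for the set of registers whose variables occur in $\mathbb D$. Choose an inclusion-maximal $\mathbb D\subseteq\mathbb C$ with $|R(\mathbb D)|\le|\mathbb D|$, and put $U(\mathbb C)=R(\mathbb D)$.

By maximality, every nonempty $\mathbb E\subseteq\mathbb C\setminus\mathbb D$ mentions more than $|\mathbb E|$ registers outside $U(\mathbb C)$. Hall's theorem therefore matches the clauses of $\mathbb C\setminus\mathbb D$ to distinct registers that they mention outside $U(\mathbb C)$. Each of these clauses can be satisfied through its own register, whatever value that register has. So an assignment lies in $P(\mathbb C)$ exactly when its restriction to $U(\mathbb C)$ has a representation satisfying $\mathbb D$. ∎

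Take a refutation $\mathbb C_0,\dots,\mathbb C_\tau$ of $F'$ in clause space $s$. For $1\le t\le\tau$, let $V_t$ consist of $U(\mathbb C_{t-1})\cup U(\mathbb C_t)$ and the registers of the clause downloaded at step $t$, if there is one. This schedule has load at most $2s+2$.

Suppose that it has a response $(\alpha_t)$. We claim that every total extension of $\alpha_t$ lies in $P(\mathbb C_t)$. Such an extension lies in $P(\mathbb C_{t-1})$. For $t=1$ this is trivial. For $t>1$ it follows by induction, because $\alpha_t$ and $\alpha_{t-1}$ agree on $U(\mathbb C_{t-1})$.

Choose a representation of the extension that satisfies $\mathbb C_{t-1}$. It also satisfies any resolvent. It satisfies a clause downloaded at step $t$ as well, since $\alpha_t$ satisfies all constraints inside $V_t$. This proves the claim.

But $P(\mathbb C_\tau)$ is empty. Hence the schedule is winning, and $\mathit{Load}(\Psi)\le2s+2$.

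### 6.3 The Upper Bound

For $S\subseteq D$, define the clause
$$E^i(u,S)=[y_u\ne i]\vee\bigvee_{a\in S}x^i_{u,a}.$$
Resolving the domain clauses in order derives $E^i(u,D)$ in clause space 3.

Let $u_1,\dots,u_T$ be a refuting walk. Let $A_1$ be the set of values allowed by the unary constraints on $u_1$. Let $A_{t+1}$ be the set of values of $u_{t+1}$ that the next constraint of the walk allows together with some value in $A_t$. We keep the two clauses $E^0(u_t,A_t)$ and $E^1(u_t,A_t)$ in memory. For $t=1$, they follow from the domain clauses and the unary clauses. If some $A_t$ is empty, the two clauses resolve to the empty clause and we are done.

Otherwise, write $u=u_t$ and $v=u_{t+1}$. For $j=0,1$ in turn, derive $E^j(v,D)$, and remove each value $b\notin A_{t+1}$ from it as follows.

1. For each side $i$, resolve $E^i(u,A_t)$ successively with the conflict clauses for the pairs $(a,b)$, $a\in A_t$. This gives $[y_u\ne i]\vee[y_v\ne j]\vee\overline{x^j_{v,b}}$.
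2. Resolve the two results on $y_u$.
3. Resolve the outcome with the current clause for $v$.

At any moment, we store at most two clauses for $u$, two for $v$, one finished result from step 1, and the three clauses of the current inference. This is at most 8 clauses in total. Once both clauses for $v$ are finished, we erase those for $u$.

Finally, every value in $A_T$ is forbidden by a unary constraint on $u_T$. Resolving with the unary clauses gives $[y_{u_T}\ne0]$ and $[y_{u_T}\ne1]$, and then the empty clause. This proves Lemma 2.3. ∎

## 7 Concluding Remarks

The lower bound direction of Lemma 3.1 uses only soundness. Theorem 1.3 therefore holds unchanged for variable space in any system that simulates resolution steps without extra variables and infers only semantic consequences of the lines in memory.

Our approximation gap is logarithmic because each additional pebble multiplies the number of registers by eight. A larger gap would seem to require sharing registers between the copies.

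**Open Question 1.** *Is there an $\epsilon>0$ such that approximating variable space within a factor $N^\epsilon$ is EXPSPACE-hard?*

We have not optimized the constants in Theorem 1.5. Clause space 3 is the smallest that permits a resolution step, so a few values remain to be classified.

**Open Question 2.** *What is the least $K$ for which deciding $\mathit{Sp}(F)\le K$ is PSPACE-complete?*
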